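\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[The Oldroyd-B fluid without stress diffusion]{Finite-dimensional dynamics and velocity-only data assimilation for the Oldroyd-B fluid without stress diffusion}
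\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time behavior of the Oldroyd-B equations without stress diffusion is studied in a periodic box, for arbitrary Reynolds number, Weissenberg number and viscosity ratio. In two dimensions we prove that every invariant set which is bounded in $C^{1+\alpha}\times C^\alpha$, for some $\alpha>0$, has finite fractal dimension. We also prove that a solution with regular initial data, which stays bounded and whose stress stays equicontinuous, is determined by finitely many measurements of its velocity. It is recovered from them, stress included, at an exponential rate by nudging the momentum equation. The same conclusions hold in three dimensions when the stress is uniformly Lipschitz. Boundedness is assumed only of the reference solution; global regularity of the nudged system is part of the result. The main step is to show that a pointwise bound on the stress, however large, forces all short waves in the elastic force to decay.
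\end{abstract}

\maketitle

\noindent{\bf MSC Subject Classifications:} 35Q35, 76A10, 37L30, 93C20, 34D06.

\noindent{\bf Keywords:} Oldroyd-B model, elastic turbulence, fractal dimension, determining functionals, continuous data assimilation.

\section{Introduction}\label{intro}

A viscous flow is expected to have finitely many active degrees of freedom once its transients have died out. For the Navier--Stokes equations this has been made precise in three ways. Bounded invariant sets have finite dimension \cite{CFT,La}. Finitely many Fourier modes, nodal values or local averages determine the asymptotic behavior of a solution \cite{FP,JT}. Finally, the solution can be reconstructed from these observations. In two dimensions these statements apply to all solutions. In three dimensions they apply to solutions that remain bounded in a norm which ensures regularity.

The reconstruction is by nudging. Suppose that $u$ solves $du/dt=\mathcal F(u)$ and that only an interpolant $I_hu$, of spatial resolution $h$, is known. One solves
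\[
\frac{dv}{dt}=\mathcal F(v)-\mu(I_hv-I_hu)
\]
with an arbitrary initial value. For the two-dimensional Navier--Stokes equations, $v-u$ decays exponentially if $\mu$ is large and $h$ is small \cite{AOT}. For B\'enard convection it is enough to nudge the velocity, because the temperature error is controlled by the velocity error through thermal diffusion \cite{FJT}. In these results every unknown diffuses, and diffusion dominates at small scales.

The Oldroyd-B system is the basic model of a dilute polymer solution. On $\T^d=(\R/2\pi\mathbb Z)^d$, $d=2,3$, the velocity $u$, the pressure $p$ and the symmetric positive definite conformation tensor $\sigma$ satisfy
\begin{subequations}\label{OB}
\begin{align}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=\kappa\dv\sigma+f,\qquad \dv u=0,\\
&\partial_t\sigma+u\cdot\nabla\sigma-(\nabla u)\sigma-\sigma(\nabla u)^T=-\lambda^{-1}(\sigma-I).\label{OB2}
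\end{align}
\end{subequations}
Here $\nu>0$ is the solvent viscosity, $\kappa>0$ the elastic modulus and $\lambda>0$ the relaxation time. We refer to $\sigma$ as the stress and to $\dv\sigma$ as the elastic force. Local solutions and small global solutions are constructed in \cite{CM,Co,CS,GuS}. When the Weissenberg number, which is the size of $\lambda\nabla u$, is large, polymer flows become chaotic even with negligible inertia. This regime is called elastic turbulence \cite{GS}.

Whether such flows have finitely many degrees of freedom has been studied for modified equations. Finite-dimensional attractors are known when \eqref{OB2} is replaced by a linear law without convective terms \cite{CO}. If a Laplacian is added to \eqref{OB2}, two-dimensional solutions are globally regular \cite{CK}. Plan, Gupta, Vincenzi and Gibbon \cite{PGVG} applied the trace formula to this diffusive system. They assumed that an attractor exists and estimated its Lyapunov dimension in terms of the mean square of $\nabla\sigma$. Very recently, Pra\v z\'ak \cite{Pr} obtained a finite-dimensional global attractor for a two-dimensional model of combined Oldroyd-B and Giesekus type, in which stress diffusion is essential. Without diffusion, the closest work known to us is that of Renardy \cite{R10}, based on \cite{Sh}. It reduces the linear stability of steady creeping flows of Maxwell fluids to the spectrum together with a system of ordinary differential equations for short waves. The recovery of $\sigma$ from velocity data is also of practical interest, since the stress is hard to measure; see \cite{Ma,ZP} for recent computational approaches.

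There are three obstacles to a theory for \eqref{OB} itself. First, relaxation damps all scales at the same rate $\lambda^{-1}$, which may be far smaller than $\nabla u$. Second, a perturbation of $\sigma$ produces a perturbation of $\nabla u$ of the same size at every scale, so the unobserved small scales of the velocity cannot be neglected. Third, the equation for the difference of two solutions contains $\nabla\sigma$, which need not stay bounded when $\sigma$ does. Near a hyperbolic stagnation point with strain rate $\Lambda$, the stress develops a cusp of the form $|x_2|^{1/(\lambda\Lambda)-2}$ \cite{R06,TS}.

In this work we establish all three forms of finite dimensionality for bounded solutions of \eqref{OB}, with no restriction on $\nu$, $\kappa$, $\lambda$ or the size of the solution. In two dimensions a bound on $\sigma$ in a H\"older norm of arbitrarily small exponent suffices, so that the cusps above are allowed. In three dimensions we require a Lipschitz bound. To our knowledge, none of the three properties was known for \eqref{OB} at large Weissenberg number. The reconstruction is given by
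\begin{subequations}\label{DA}
\begin{align}
&\partial_tv+v\cdot\nabla v-\nu\Delta v+\nabla\tilde p=\kappa\dv\tau+f-\mu(I_hv-I_hu),\qquad\dv v=0,\\
&\partial_t\tau+v\cdot\nabla\tau-(\nabla v)\tau-\tau(\nabla v)^T=-\lambda^{-1}(\tau-I),\\
&v(0)=v_0,\qquad\tau(0)=\tau_0,
\end{align}
\end{subequations}
where one may take $v_0=0$ and $\tau_0=I$. No measurement of $\sigma$ is used.

The interpolant $I_h$ is any linear operator such that
\begin{equation}\label{app}
\norm{\varphi-I_h\varphi}_{C^{1/2}}\le c_0h^{1/2}\norm{\varphi}_{C^1}\qquad\text{for all }\varphi\in C^1(\T^d).
\end{equation}
This holds whenever $\varphi-I_h\varphi$ has sup norm at most $ch\norm{\varphi}_{C^1}$ and Lipschitz constant at most $c\norm{\varphi}_{C^1}$, with $h\le1$. Examples are a smooth cutoff to the Fourier modes $|k|\le1/h$, and the piecewise multilinear interpolation of nodal values, or of cell averages, on a grid of size $h$.

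Section \ref{pre} fixes the setting and collects some facts about flow maps. In Section \ref{force} we prove that short waves in the elastic force decay, and deduce that $\dv\sigma$ is as regular as $\sigma$. The main results, Theorems \ref{th_DA}, \ref{th_det} and \ref{th_dim}, are in Section \ref{conv}.

\section{Preliminaries}\label{pre}

By a change of the time unit we take $\lambda=1$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$, and $\ip{\cdot}{\cdot}$ is the bilinear pairing on $\R^d$. Repeated indices are summed, $(\nabla v)_{ij}=\partial_jv_i$, and matrices carry the operator norm. For a divergence-free field $v$ and a symmetric tensor $\tau$ we set
\[
\cL_v\tau=\partial_k(v_k\tau)-(\nabla v)\tau-\tau(\nabla v)^T .
\]
The constitutive law for a pair $(v,\tau)$ is then
\begin{equation}\label{law}
(\partial_t+\cL_v+1)\tau=I .
\end{equation}
The Leray projector is $\cP$, and $R_\mu=(\mu-\nu\Delta)^{-1}$. The letter $K$ denotes constants that depend on $d,\nu,\kappa$ and on the exponents and bounds in the hypotheses at hand. \emph{They do not depend on $\mu\ge1$, on $h$, or on the length of the time interval.} Any further dependence is shown by a subscript.

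Fix a smooth radial function $\chi$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{j\ge0}\chi(2^{-j}\xi)=1$ for $|\xi|\ge1$. Let $\Delta_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$. For $a\in\R$, the space $\cC^a=B^a_{\infty,\infty}(\T^d)$ has the norm
\[
\norm{\varphi}_a=\Big|\int_{\T^d}\varphi\Big|+\sup_{j\ge0}2^{ja}\norm{\Delta_j\varphi}_{L^\infty}.
\]
For non-integer $a>0$ it is the usual H\"older space. We use the following facts from \cite[Chapters 2 and 3]{BCD}.
\begin{itemize}
\item $L^\infty\subset\cC^0$, and the norms $\norm{\cdot}_a$ satisfy the interpolation inequalities. If $k\ge0$ is an integer, $a<k<b$ and $k=\vartheta a+(1-\vartheta)b$, then $\norm{\varphi}_{C^k}\le K\norm{\varphi}_a^\vartheta\norm{\varphi}_b^{1-\vartheta}$.
\item A smooth homogeneous multiplier of degree $m$ maps $\cC^a$ to $\cC^{a-m}$. If $a<0<a+b$, then $\norm{\varphi\psi}_a\le K\norm{\varphi}_a\norm{\psi}_b$.
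\item $\norm{e^{t\Delta}\Delta_j\varphi}_{L^\infty}\le Ke^{-c4^jt}\norm{\Delta_j\varphi}_{L^\infty}$ for some $c>0$.
\item If $v$ is divergence-free and Lipschitz and $|a|<1$, every solution $\varphi\in L^\infty(0,T;\cC^a)$ of $\partial_t\varphi+\dv(v\varphi)=G$ satisfies
\begin{equation}\label{transp}
\norm{\varphi(t)}_a\le K_T\Big(\norm{\varphi(0)}_a+\int_0^t\norm{G}_a\,dr\Big).
\end{equation}
\end{itemize}
On a time interval $J$, and for a given $\eps\ge0$, we write $\tn{z}_a=\sup_{t\in J}e^{\eps t}\norm{z(t)}_a$.

\begin{lemma}\label{heat}
Let $\mu\ge1$, $0\le\eps\le1/2$, $a\in\R$ and $0\le b\le2$. Then $\norm{R_\mu\varphi}_{a+2}\le K\norm{\varphi}_a$. If $\partial_tz+(\mu-\nu\Delta)z=G$ on $J=[0,t_1]$, then
\[
\tn{z}_{a+b}\le K\norm{z(0)}_{a+b}+K\min\{\mu^{-1},t_1\}^{1-b/2}\,\tn{G}_a .
\]
If $J=\R$, $\eps=0$ and $z$ is bounded in some $\cC^{a'}$, the same holds with $t_1=\infty$ and without the first term.
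\end{lemma}

\begin{proof}
Apply Duhamel's formula to the mean and to each $\Delta_jz$, and use
\[
\int_0^{t_1}e^{-(\mu/2+c\nu4^j)t}\,dt\le K\min\{\mu^{-1},t_1,4^{-j}\}.
\]
The bound for $R_\mu$ is the time-independent case.
\end{proof}

We now specify the solutions to be considered. Fix $0<\alpha\le1/8$; the upper bound is no restriction, since $\alpha$ can always be decreased. A \emph{solution} of \eqref{OB} is a continuous pair $(u,\sigma)$, locally bounded in time with values in $\cC^{1+\alpha}\times\cC^\alpha$, with $\sigma$ positive definite, which satisfies \eqref{OB} in the sense of distributions. It is \emph{complete} if it is defined for all $t\in\R$.

\begin{definition}\label{bdd}
Let $M\ge2$. A solution on $\R$ or on $[0,\infty)$ is \emph{$M$-bounded} if, for all $t$,
\[
\norm{u(t)}_{1+\alpha}+\norm{\sigma(t)}_\alpha+\norm{f(t)}_\alpha\le M,\qquad M^{-1}I\le\sigma\le MI,
\]
and, when $d=3$, also $\norm{\nabla\sigma(t)}_{L^\infty}\le M$. For a solution on $[0,\infty)$ we require in addition that $\norm{u(0)}_{2+\alpha}+\norm{\dv\sigma(0)}_\alpha\le M$.
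\end{definition}

Let $v$ be divergence-free and continuous in time with values in $C^1$. Denote by $X(t,s,x)$ the position at time $t$ of the particle that is at $x$ at time $s$, and set $F(t,s,x)=\nabla_xX(t,s,x)$. Since $\det F=1$,
\begin{equation}\label{inv}
|F|\ge1,\qquad|F^{-1}|\le|F|^{d-1}.
\end{equation}
For bounded $G$, the bounded solutions of $(\partial_t+\cL_v+1)\tau=G$ are given by
\begin{equation}\label{rep}
\tau(t)=U(t,s)\tau(s)+\int_s^tU(t,r)G(r)\,dr,
\end{equation}
where $(U(t,s)\varphi)\circ X(t,s)=e^{-(t-s)}F(t,s)\,\varphi\,F(t,s)^T$. In particular, \eqref{law} preserves positivity.

\begin{remark}\label{det}
By \eqref{rep} and Minkowski's determinant inequality,
\[
(\det\sigma(t))^{1/d}\ge e^{-(t-s)}(\det\sigma(s))^{1/d}+1-e^{-(t-s)}
\]
along particle paths; see \cite{HL}. Thus $\det\sigma\ge1$ for complete solutions, and $\det\sigma\ge\min\{1,\min\det\sigma(0)\}$ for solutions on $[0,\infty)$. The lower bound on $\sigma$ in Definition \ref{bdd} therefore follows from the upper bound, after increasing $M$.
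\end{remark}

We say that $v$ satisfies the \emph{stretching bound}, with constants $L\ge1$ and $0<\gamma\le1/2$, if
\begin{equation}\label{S}
e^{-(t-s)}|F(t,s,x)|^2\le Le^{-\gamma(t-s)}\qquad\text{for all }s\le t\text{ and all }x.
\end{equation}
This is a uniform version of Lumley's criterion \cite{Lu}. It is not a smallness condition on $\nabla v$; for example, every parallel shear flow with bounded gradient satisfies it.

\begin{lemma}\label{stretch}
Let $(v,\tau)$ satisfy \eqref{law}, with $\tau$ continuous.

{\rm(a)} If $M^{-1}I\le\tau\le MI$ with $M\ge2$, then \eqref{S} holds with $L=M^2$ and $\gamma=1/M$.

{\rm(b)} If \eqref{S} holds on $[0,t_1]$ and $\norm{v(t)}_{1+\alpha}+\norm{\tau(0)}_\alpha\le M$ there, then $\norm{\tau(t)}_\beta\le K$ on $[0,t_1]$, for some $\beta\in(0,\alpha]$ that depends only on $\alpha,\gamma$ and $M$.
\end{lemma}

\begin{proof}
(a) Along a particle path let $\xi_r=F(t,r)^T\xi$ and $q(r)=e^{-(t-r)}\xi_r\cdot\tau(r)\xi_r$. By \eqref{rep}, $q'(r)=e^{-(t-r)}|\xi_r|^2\ge q(r)/M$. Hence
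\[
M^{-1}e^{-(t-s)}|\xi_s|^2\le q(s)\le e^{-(t-s)/M}q(t)\le Me^{-(t-s)/M}|\xi|^2 .
\]

(b) By \eqref{S},
\begin{equation}\label{Udecay}
\norm{U(t,s)\varphi}_{L^\infty}\le Le^{-\gamma(t-s)}\norm{\varphi}_{L^\infty}.
\end{equation}
Gronwall's inequality for $X$ and $F$ gives $\norm{U(t,s)\varphi}_\alpha\le Ke^{K(t-s)}\norm{\varphi}_\alpha$. By interpolation, $\norm{U(t,s)\varphi}_\beta\le Ke^{-\gamma(t-s)/2}\norm{\varphi}_\alpha$ for small $\beta$. Now use \eqref{rep}.
\end{proof}

\begin{lemma}\label{perturb}
Let $u$ satisfy \eqref{S} and $\norm{u(t)}_{C^2}\le M$. There are $\delta_0>0$ and $L'$, depending only on $L,\gamma,M$, with the following property. If $\int_{J}\norm{v-u}_{C^1}\,dt\le\delta_0$ for every interval $J\subset[0,t_1]$ of length at most one, then $v$ satisfies \eqref{S} on $[0,t_1]$ with constants $L'$ and $\gamma/2$.
\end{lemma}

\begin{proof}
Choose $T$ with $Le^{-\gamma T/2}\le1/4$. For $0\le t-s\le T$, Gronwall's inequality gives $|X_v-X_u|+|F_v-F_u|\le K_T\delta_0\le1/2$ if $\delta_0$ is small. Hence $F_v$ is bounded for $t-s\le T$, and $|F_v(s+T,s,x)|^2\le e^{(1-\gamma/2)T}$. The chain rule gives the result.
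\end{proof}

The last lemma will be used to estimate Fourier multipliers on $L^\infty$. The partition of unity is the standard one for a slowly varying metric \cite[Section 2.2]{Le}. What we need in addition is the polynomial bound \eqref{count} on the number of pieces.

\begin{lemma}\label{part}
Let $G_0=I,G_1,\dots,G_n$ be invertible $d\times d$ matrices with $|G_i||G_i^{-1}|\le\Lambda$, where $\Lambda\ge2$. For $\zeta\ne0$ set
\[
\fg_\zeta(q)=\sum_{i=0}^n\frac{|G_iq|^2}{|G_i\zeta|^2},\qquad O_\zeta=\{\xi:\fg_\zeta(\xi-\zeta)\le\tfrac14\},\qquad d\Omega(\zeta)=(\det\fg_\zeta)^{1/2}d\zeta .
\]
Then $\frac12|G_i\zeta|\le|G_i\xi|\le\frac32|G_i\zeta|$ for $\xi\in O_\zeta$. There are smooth functions $\psi_\zeta$, supported in $O_\zeta$, such that $\int\psi_\zeta(\xi)\,d\Omega(\zeta)=1$ for $\xi\neq0$, and $|(q\cdot\nabla)^k\psi_\zeta|\le c_k$ whenever $\fg_\zeta(q)\le1$. Moreover,
\begin{equation}\label{count}
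\Omega(\{1/4\le|\zeta|\le4\})\le c\,\big((n+1)\log\Lambda\big)^d .
\end{equation}
The constants depend only on $d$ and $k$.
\end{lemma}

\begin{proof}
The first claim follows from $|G_i(\xi-\zeta)|\le\frac12|G_i\zeta|$. It implies $\frac49\fg_\zeta\le\fg_\xi\le4\fg_\zeta$ for $\xi\in O_\zeta$. Take a smooth $\phi$ with $0\le\phi\le1$, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$, and put
\[
Z(\xi)=\int\phi(\fg_\zeta(\xi-\zeta))\,d\Omega(\zeta).
\]
Where the integrand is nonzero, $\fg_\zeta$ is comparable to $\fg_\xi$ and $\fg_\xi(\xi-\zeta)\le1$. The integrand equals $1$ where $\fg_\xi(\xi-\zeta)\le1/32$. Hence $Z\ge c>0$, and differentiation under the integral gives $|(q\cdot\nabla)^kZ(\xi)|\le c_k\fg_\xi(q)^{k/2}$. We take $\psi_\zeta(\xi)=\phi(\fg_\zeta(\xi-\zeta))/Z(\xi)$.

Let $e_1,\dots,e_{d(n+1)}$ be the rows of all the $G_i$, normalized to unit length. Put $\varrho(z)=\max\{|z|,1/(4\Lambda)\}$. If $le_j$, with $l>0$, is a row of $G_i$ and $|\zeta|\ge1/4$, then $|G_i\zeta|\ge l\varrho(e_j\cdot\zeta)$. Thus $\fg_\zeta(q)\le\sum_j(e_j\cdot q)^2/\varrho(e_j\cdot\zeta)^2$. By the Cauchy--Binet formula,
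\[
(\det\fg_\zeta)^{1/2}\le\sum_{j_1<\dots<j_d}\frac{|\det(e_{j_1},\dots,e_{j_d})|}{\varrho(e_{j_1}\cdot\zeta)\cdots\varrho(e_{j_d}\cdot\zeta)} .
\]
In each nonzero term substitute $z_i=e_{j_i}\cdot\zeta$. Its integral over $|\zeta|\le4$ is at most $(\int_{-4}^4dz/\varrho(z))^d\le c(\log\Lambda)^d$. This proves \eqref{count}.
\end{proof}

\section{Estimates for the Elastic Force}\label{force}

Following Renardy \cite{R85}, we take the divergence of the constitutive law. Let $\tau$ be continuous and symmetric, and let $v$ be divergence-free and $C^1$, with $\tau$, $v$ and $\nabla v$ of at most polynomial growth. For a Schwartz vector field $\theta$,
\[
\ip{\dv\cL_v\tau}{\theta}=\ip{\tau_{ij}}{v\cdot\nabla\partial_j\theta_i}+\ip{\tau_{ik}\partial_kv_j}{\partial_j\theta_i}+\ip{\tau_{kj}\partial_kv_i}{\partial_j\theta_i},
\]
that is,
\begin{equation}\label{Q}
\ip{\dv\cL_v\tau}{\theta}=\ip{\tau}{Q[v,\theta]},\qquad Q[v,\theta]_{ij}=\partial_j(v\cdot\nabla\theta_i)+\partial_iv\cdot\partial_j\theta .
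\end{equation}
Given a velocity $v$, a time $t$ and a point $x_0$, we write throughout
\[
A=\nabla v(t,x_0),\qquad V(x)=v(t,x_0)+A(x-x_0),\qquad\tilde v=v-V .
\]
Both $V$ and $\tilde v$ are divergence-free. If $B$ is a constant symmetric matrix, \eqref{Q} gives
\begin{equation}\label{frozen}
\dv\cL_V\tau=(V\cdot\nabla-A)\dv\tau,\qquad\dv\cL_vB=-B:\nabla^2v .
\end{equation}

A \emph{packet of scale $\ell\in(0,1]$ at $x_0$} is a field $\theta(x)=\ell^{-d}\Theta((x-x_0)/\ell)$, where $\Theta$ is a Schwartz vector field with
\[
\int\Theta=0,\qquad|\nabla^k\Theta(x)|\le(1+|x|)^{-d-4}\quad\text{for }0\le k\le3 .
\]

The next proposition is the main estimate of the paper. The equations for wave vector and amplitude in its proof are those of geometric optics, as in \cite{FV,LH,R10,Sh}.

\begin{proposition}[Decay of short waves]\label{short}
Let $J=[0,t_1]$ or $J=\R$, and let $v$ satisfy \eqref{S} on $J$. Let $B(t,x)$ be continuous and symmetric, with $0\le B\le MI$. Let $\mu\ge1$, $-1\le a\le1/2$ and $0\le\eps\le\gamma/4$, with $\eps=0$ if $J=\R$. Let $\eta$ be a vector field of mean zero, bounded in $\cC^{-1}$ and locally Lipschitz in time with values in $\cC^{-3}$. Define
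\[
\cE(t,x_0)=\partial_t\eta+V\cdot\nabla\eta-A\eta+\eta-\kappa B(t,x_0):\nabla^2R_\mu\cP\eta .
\]
Suppose that for almost every $t$, for all $x_0$ and $\ell$, and for all packets $\theta$ of scale $\ell$ at $x_0$,
\begin{equation}\label{err}
|\ip{\cE(t,x_0)}{\theta}|\le\rho\,e^{-\eps t}\ell^a .
\end{equation}
Then $\tn{\eta}_a\le K(\norm{\eta(0)}_a+\rho)$, where the first term is absent if $J=\R$. The constant $K$ depends only on $d,\nu,\kappa,L,\gamma$ and $M$.
\end{proposition}

\begin{proof}
Fix $s\le t$ in $J$ with $t-s\le T$, where $T$ will be chosen later. Fix also $j\ge0$, a unit vector $e$ and a particle path $x(r)$ of $v$. Put $\ell=2^{-j}$, and write $A(r)$, $B(r)$, $F(t,r)$ for the values along the path.

\emph{Step 1: an exact solution of the adjoint equation.} For $1/2\le|\xi|\le2$ and $s\le r\le t$ let
\[
\xi_r=F(t,r)^T\xi,\qquad k(r)=\frac{\kappa\,\xi_r\cdot B(r)\xi_r}{\mu\ell^2+\nu|\xi_r|^2},\qquad m(r)=\exp\Big(-\int_r^tk\Big).
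\]
Then $\xi_r'=-A^T\xi_r$, $0\le k\le\kappa M/\nu$ and $0<m\le1$. Let $P_r$ be the orthogonal projection onto $\xi_r^\perp$, and let $\Phi(t,s)$ be the propagator of
\[
Z'=(A-1-kP_r)Z .
\]
Solutions satisfy $(\xi_r\cdot Z)'=-\xi_r\cdot Z$. Writing $P_rZ=Z-\xi_r(\xi_r\cdot Z)/|\xi_r|^2$ and using Duhamel's formula, we find
\begin{equation}\label{Phi}
\Phi(t,s)=e^{-(t-s)}\Big(m(s)F(t,s)+\int_s^tm(r)k(r)F(t,r)\frac{\xi_r\,\xi_s^T}{|\xi_r|^2}\,dr\Big).
\end{equation}
Define
\begin{equation}\label{theta}
\theta(r,x)=(2\pi\ell)^{-d}\int\chi(\xi)\,\Phi(t,r)^Te\;\exp\big(i\xi_r\cdot(x-x(r))/\ell\big)\,d\xi .
\end{equation}
With $x_0=x(r)$, the phase is annihilated by $\partial_r+V\cdot\nabla$. The amplitude $b=\Phi(t,r)^Te$ solves $b'=(1-A^T+kP_r)b$. Therefore
\[
\partial_r\theta+V\cdot\nabla\theta+A^T\theta-\theta+\kappa\cP R_\mu B:\nabla^2\theta=0,
\]
and so $\frac{d}{dr}\ip{\eta}{\theta}=\ip{\cE(r,x(r))}{\theta}$ almost everywhere. At the final time, $\ip{\eta(t)}{\theta(t)}=e\cdot\Delta_j\eta(t,x(t))$.

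As a function of $\xi_r$, the derivatives of $k$ of order $n$ are at most $K_n|\xi_r|^{-n}$, uniformly in $\mu\ell^2$. By \eqref{inv}, \eqref{S} and \eqref{Phi}, the matrices $F(t,r)^{\pm1}$ and each $\xi$-derivative of $\Phi(t,r)$ are thus bounded in terms of $T$. Hence $\theta(r)$ is $K_T$ times a packet of scale $\ell$ at $x(r)$, and \eqref{err} gives
\begin{equation}\label{dual}
|e\cdot\Delta_j\eta(t,x(t))|\le|\ip{\eta(s)}{\theta(s)}|+K_T\,\rho\,e^{-\eps t}2^{-ja}.
\end{equation}
In the next two steps we estimate the first term on the right, with constants independent of $T$.

\emph{Step 2: the size of the amplitude.} Let
\[
\Pi(\xi)=e^{-(t-s)}\sup_{s\le r\le t}|F(t,r)|\,\frac{|\xi_s|}{|\xi_r|}.
\]
Put $p_1=|F(t,r)|\ge1$ and $p_2=|F(r,s)|\ge1$. Since $d\le3$, we have $\frac12p_1^{-2}\le|\xi_r|\le2p_1$ and $|\xi_s|\le p_2|\xi_r|$. It follows that
\[
p_1\frac{|\xi_s|^2}{|\xi_r|}\le2p_1^2p_2^2,\qquad p_1\frac{|\xi_s|^{1/2}}{|\xi_r|}\le\sqrt2\,p_1^2p_2^{1/2}.
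\]
By \eqref{S}, $e^{-(t-s)}p_1^2p_2^2\le L^2e^{-\gamma(t-s)}$. Hence
\begin{equation}\label{Pi}
\Pi(\xi)\le2L^2e^{-\gamma(t-s)}\min\{|\xi_s|^{-1},|\xi_s|^{1/2}\}.
\end{equation}

\emph{Step 3: the $L^1$ estimate.} Apply Lemma \ref{part} with $G_i=F(t,t-i)^T$ for the integers $0\le i\le t-s$. By \eqref{inv} and \eqref{S} we may take $\log\Lambda\le K(1+t-s)$. Inserting $\psi_\zeta(\xi)$ into \eqref{theta}, we write $\theta(s)=\int\theta_\zeta\,d\Omega(\zeta)$. Only $1/4\le|\zeta|\le4$ contributes, and this set has $\Omega$-measure at most $K(1+t-s)^{2d}$.

For $r\in[s,t]$ and $i=\lfloor t-r\rfloor$ we have $F(t,r)^T=F(t-i,r)^TG_i$, and $|F(t-i,r)^{\pm1}|\le K$. Therefore, if $\xi\in O_\zeta$ and $\fg_\zeta(q)\le1$,
\[
|F(t,r)^Tq|\le K|\xi_r|,\qquad K^{-1}|\zeta_s|\le|\xi_s|\le K|\zeta_s|,
\]
where $\zeta_s=F(t,s)^T\zeta$. Thus repeated derivatives $q\cdot\nabla_\xi$ of $k(r)$, $\xi_s$ and $\xi_r/|\xi_r|^2$ are bounded by $K$, $K|\xi_s|$ and $K/|\xi_r|$, respectively. Since $m\le1$, the derivatives of $m(r)$ of order $n$ are at most $K(1+t-s)^n$. By \eqref{Phi},
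\[
\big|(q\cdot\nabla_\xi)^n\big(\psi_\zeta\,\chi\,\Phi(t,s)\big)\big|\le K(1+t-s)^{d+2}\,\Pi(\xi),\qquad0\le n\le d+1 .
\]
Because $\det F=1$, $\norm{\theta_\zeta}_{L^1}$ is the $L^1$ norm of the inverse Fourier transform of $\psi_\zeta\chi\Phi(t,s)^Te$. That norm is unchanged by affine changes of the variable $\xi$. Mapping $O_\zeta$ to the unit ball, integrating by parts $d+1$ times and using \eqref{Pi}, we obtain
\[
\norm{\theta_\zeta}_{L^1}\le K(1+t-s)^{d+2}e^{-\gamma(t-s)}\min\{|\zeta_s|^{-1},|\zeta_s|^{1/2}\}.
\]
The frequencies of $\theta_\zeta$ are comparable to $2^j|\zeta_s|$. Hence only the boundedly many $\Delta_i\eta(s)$ with $2^{i-j}$ comparable to $|\zeta_s|$ contribute to $\ip{\eta(s)}{\theta_\zeta}$. We integrate in $\zeta$ and absorb the factor $(1+t-s)^{3d+2}$ into the exponential. Since $e$ and $x(t)$ are arbitrary, \eqref{dual} becomes
\begin{equation}\label{onestep}
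\begin{split}
\norm{\Delta_j\eta(t)}_{L^\infty}\le{}&K_0e^{-\gamma(t-s)/2}\sup_{i\ge0}\min\{2^{j-i},2^{(i-j)/2}\}\norm{\Delta_i\eta(s)}_{L^\infty}\\
&+K_T\,\rho\,e^{-\eps t}2^{-ja},
\end{split}
\end{equation}
where $K_0$ does not depend on $T$.

\emph{Step 4: iteration.} For $N\ge1$ let $\varpi_j=\min\{2^{ja},N2^{-j}\}$ and
\[
H(t)=e^{\eps t}\sup_{j\ge0}\varpi_j\norm{\Delta_j\eta(t)}_{L^\infty}.
\]
The function $H$ is bounded on $J$, because $\eta$ is bounded in $\cC^{-1}$. Since $-1\le a\le1/2$, we have $\varpi_j\min\{2^{j-i},2^{(i-j)/2}\}\le\varpi_i$. By \eqref{onestep},
\[
H(t)\le K_0e^{-\gamma(t-s)/4}H(s)+K_T\rho\qquad\text{for }0\le t-s\le T .
\]
Choose $T$ with $K_0e^{-\gamma T/4}\le1/2$ and iterate. This gives $H\le K(H(0)+\rho)$ if $J=[0,t_1]$, and $H\le K\rho$ if $J=\R$. Let $N\to\infty$.
\end{proof}

As a first application, the elastic force and the velocity have one more derivative than the bound on the stress would suggest. We state this so as to cover both \eqref{OB} and \eqref{DA}.

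\begin{proposition}[Gain of one derivative]\label{gain}
Let $0<\beta\le1/8$, $\mu\ge1$, and $J=[0,t_1]$ or $J=\R$. Let $(v,\tau)$ be a continuous pair satisfying \eqref{law} and \eqref{S}, with $\tau\ge0$ and
\[
\partial_tv+(\mu-\nu\Delta)v=\cP(\kappa\dv\tau-v\cdot\nabla v+g)+\mu\bar u .
\]
Suppose that $\norm{v}_{1+\beta}+\norm{\tau}_\beta+\norm{g}_\beta+\norm{\bar u}_{2+\beta}\le M$ on $J$. If $J=[0,t_1]$, suppose also that $\norm{v(0)}_{2+\beta}+\norm{\dv\tau(0)}_\beta\le M$. Then
\[
\norm{v(t)}_{2+\beta}+\norm{\dv\tau(t)}_\beta\le K\qquad\text{for all }t\in J .
\]
\end{proposition}

\begin{proof}
Let $y=\dv\tau$ and $z=v-\kappa R_\mu\cP y$. Then
\begin{equation}\label{z}
\partial_tz+(\mu-\nu\Delta)z=\cP(g-v\cdot\nabla v)-\kappa R_\mu\cP\partial_ty+\mu\bar u .
\end{equation}
Since $\partial_ty=-y-\dv\cL_v\tau$ is bounded in $\cC^{\beta-2}$, the first two terms on the right are bounded in $\cC^\beta$. Lemma \ref{heat}, with $b=2$ for these terms and $b=0$ for $\mu\bar u$, gives $\norm{z}_{2+\beta}\le K$.

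We apply Proposition \ref{short} with $\eta=y$, $B=\tau$ and $\eps=0$. Let $\tau^0=\tau(t,x_0)$. We split $\cL_v\tau=\cL_V\tau+\cL_{\tilde v}\tau^0+\cL_{\tilde v}(\tau-\tau^0)$ and use \eqref{Q} and \eqref{frozen} to get
\begin{equation}\label{E1}
\ip{\cE(t,x_0)}{\theta}=\ip{\tau^0:\nabla^2z}{\theta}-\ip{\tau-\tau^0}{Q[\tilde v,\theta]}.
\end{equation}
For a packet $\theta$ of scale $\ell$ at $x_0$, the first term is at most $K\ell^\beta$, because $\int\theta=0$.

Suppose that $\nabla v$ is H\"older continuous with exponent $b\in(0,1]$ and constant $K$. This is true for $b=\beta$. Then $|\nabla\tilde v|\le K|x-x_0|^b$ and $|\tilde v|\le K|x-x_0|^{1+b}$, so the second term in \eqref{E1} is at most $K\ell^{\beta+b-1}$. Proposition \ref{short} gives
\[
\norm{y}_{\beta+b-1}\le K,\qquad\text{and hence}\qquad\norm{v}_{1+b+\beta}\le K .
\]
We may therefore replace $b$ by $\min\{1,b+\beta/2\}$. After finitely many steps $b=1$, and the last display is the assertion.
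\end{proof}

Take $\mu=1$, $\bar u=0$ and $g=f+u$, and use Lemma \ref{stretch}(a). We find that every $M$-bounded solution satisfies \eqref{S} and
\begin{equation}\label{reg}
\norm{u(t)}_{2+\alpha}+\norm{\dv\sigma(t)}_\alpha\le K\qquad\text{for all }t.
\end{equation}

The same argument shows that any modulus of continuity can replace the H\"older bound in Definition \ref{bdd}, for solutions on $[0,\infty)$.

\begin{proposition}\label{equi}
Let $d=2$ and let $f$ be bounded in $\cC^\alpha$. Let $(u,\sigma)$ be a solution on $[0,\infty)$ with $u(0)\in\cC^{2+\alpha}$ and $\dv\sigma(0)\in\cC^\alpha$. Suppose that $u$ and $\sigma$ are bounded functions and that $\{\sigma(t)\}_{t\ge0}$ is equicontinuous. Then $(u,\sigma)$ is $M$-bounded for some $M$, possibly with a smaller $\alpha$.
\end{proposition}

\begin{proof}
By Remark \ref{det} and Lemma \ref{stretch}(a), $u$ satisfies \eqref{S}. Fix $t_1$, and let $N$ and $n$ be the suprema over $[0,t_1]$ of $\norm{u}_{3/2}$ and $\norm{\nabla u}_{L^\infty}$. Both are finite by Proposition \ref{gain}.

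Use the notation of the preceding proof, with $(v,\tau)=(u,\sigma)$, $\mu=1$, $\bar u=0$ and $g=f+u$. The right side of \eqref{z} has $\cC^0$ norm at most $K(1+n)$, so $\norm{z}_{3/2}\le K(1+n)$. After one integration by parts, the first term in \eqref{E1} is at most $K(1+n)\ell^{-1/2}$. Let $\omega$ be a bounded modulus of continuity for all the $\sigma(t)$. The second term in \eqref{E1} is bounded both by $Kn\ell^{-1}$ and by
\[
KN\ell^{-1/2}\int\omega(\ell|x|)(1+|x|)^{-d-2}\,dx .
\]
The integral tends to zero with $\ell$. Hence, for every $\delta>0$, \eqref{err} holds with $a=-1/2$, $\eps=0$ and $\rho=\delta N+K_\delta(1+n)$. Proposition \ref{short} and $u=z+\kappa R_1\cP y$ give $N\le K\delta N+K_\delta(1+n)$.

Fix $\delta$ with $K\delta\le1/2$. Since $u$ is bounded, $n\le KN^{2/3}$. Thus $N$ is bounded independently of $t_1$, and Lemma \ref{stretch}(b) completes the proof.
\end{proof}

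\section{Convergence Results}\label{conv}

We compare two continuous pairs $(u,\sigma)$ and $(v,\tau)$ that satisfy the constitutive law \eqref{law} on $J=[0,t_1]$. In Propositions \ref{slave} and \ref{diff} we assume that $0<\beta\le1/8$ and that
\begin{equation}\label{H}
\begin{gathered}
v\text{ satisfies \eqref{S}},\qquad\sigma\ge0,\qquad\norm{\nabla\sigma}_{L^\infty}\le M\ \text{ if }d=3,\\
\norm{u}_{2+\beta}+\norm{v}_{2+\beta}+\norm{\sigma}_\beta+\norm{\tau}_\beta+\norm{\dv\sigma}_\beta\le M .
\end{gathered}
\end{equation}
We set
\[
w=v-u,\qquad\Gamma=\tau-\sigma,\qquad\eta=\dv\Gamma,\qquad y=\dv\sigma,
\]
and take $\eps=\gamma/4$ in the weighted norms. Subtracting the constitutive laws gives
\begin{equation}\label{Gamma}
(\partial_t+\cL_v+1)\Gamma=-\cL_w\sigma .
\end{equation}

For $d=2$ the right side is only a distribution. Its singular part is an Airy stress
\[
\cA\varphi=\begin{pmatrix}\partial_2^2\varphi&-\partial_1\partial_2\varphi\\-\partial_1\partial_2\varphi&\partial_1^2\varphi\end{pmatrix},
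\]
which exerts no force. Accordingly, for $d=2$ let $Y$ be the space of symmetric tensors with finite norm
\[
\norm{\Gamma}_Y=\inf\{\norm{\Gamma^\sharp}_{L^\infty}+\norm{\varphi}_{1+\beta}:\ \Gamma=\Gamma^\sharp+\cA\varphi\}.
\]
For $d=3$ let $Y=L^\infty$. In both cases $L^\infty\subset Y\subset\cC^{\beta-1}$. We measure the distance between the two pairs by
\[
D(t)=\norm{w(t)}_{1+\beta}+\norm{\Gamma(t)}_Y+\norm{\eta(t)}_{\beta-1}.
\]
By \eqref{H} and interpolation,
\begin{equation}\label{interp}
D(t)\le K,\qquad\norm{w(t)}_{C^2}+\norm{\Gamma(t)}_{C^0}\le KD(t)^\beta .
\end{equation}

We use the technique of \cite{FJT}: the error in the unobserved field is bounded by the error in the velocity, and the latter is absorbed by a large $\mu$. The first half is the following statement, which shows in particular that the velocity history determines the stress.

\begin{proposition}\label{slave}
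Under the assumptions \eqref{H}, $\tn{\Gamma}_Y\le K(\norm{\Gamma(0)}_Y+\tn{w}_{1+\beta/2})$.
\end{proposition}

\begin{proof}
Let $G=-\cL_w\sigma$. If $d=3$, then $\norm{G}_{L^\infty}\le K\norm{w}_{C^1}$, and the claim follows from \eqref{rep} and \eqref{Udecay}.

Let $d=2$. By \eqref{Q}, $\dv G=\partial_j(\sigma_{jk}\partial_kw)-\partial_k(w_ky)$. Hence
\[
\norm{G}_{\beta-1}+\norm{\dv G}_{\beta/2-1}\le K\norm{w}_{1+\beta/2}.
\]
Define $\psi$, of mean zero, by $\widehat\psi(n)=-|n|^{-4}\,n^\perp\cdot\widehat G(n)n^\perp$, and let $G^\sharp=G-\cA\psi$. For $n\ne0$ and $e=n/|n|$,
\[
\widehat{G^\sharp}(n)=(\widehat Ge)\otimes e+e\otimes(\widehat Ge)-(e\cdot\widehat Ge)\,e\otimes e .
\]
Apart from its mean, $G^\sharp$ is thus a multiplier of degree $-1$ applied to $\dv G$. Therefore
\begin{equation}\label{split}
\norm{G^\sharp}_{L^\infty}+\norm{\psi}_{1+\beta}\le K\norm{w}_{1+\beta/2}.
\end{equation}

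Next, $\cA\varphi=O(\nabla^2\varphi)O^T$, where $O$ is the rotation by $\pi/2$. Also $O(\nabla v)^TO^T=-\nabla v$, because $\nabla v$ is a traceless $2\times2$ matrix. Conjugating the identity
\[
\nabla^2(v\cdot\nabla\varphi)=v\cdot\nabla\nabla^2\varphi+(\nabla v)^T\nabla^2\varphi+\nabla^2\varphi\,\nabla v+\partial_k\varphi\,\nabla^2v_k
\]
by $O$, we obtain
\begin{equation}\label{airy}
\cL_v\cA\varphi=\cA(v\cdot\nabla\varphi)-\partial_k\varphi\,\cA v_k .
\end{equation}
By mollification, \eqref{airy} holds for $\varphi\in\cC^{1+\beta}$.

Take any decomposition $\Gamma(0)=\Gamma^\sharp(0)+\cA\varphi(0)$, and solve along characteristics
\[
(\partial_t+v\cdot\nabla+1)\varphi=\psi,\qquad(\partial_t+\cL_v+1)\Gamma^\sharp=G^\sharp+\partial_k\varphi\,\cA v_k .
\]
For $s\le t$, \eqref{inv} and \eqref{S} give $|F(t,s)^{\pm1}|\le Ke^{(t-s)/2}$. Differentiating the equation for $F$, we find
\[
|\nabla^2X(t,s)|\le K\int_s^t|F(t,r)|\,|F(r,s)|^2\,dr\le Ke^{t-s}.
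\]
The inverse map therefore satisfies $|\nabla X(s,t)|\le Ke^{(t-s)/2}$ and $|\nabla^2X(s,t)|\le Ke^{5(t-s)/2}$. Since $\beta\le1/8$, every $\phi\in\cC^{1+\beta}$ satisfies
\[
e^{-(t-s)}\norm{\phi\circ X(s,t)}_{1+\beta}\le Ke^{(2\beta-1/2)(t-s)}\norm{\phi}_{1+\beta}\le Ke^{-(t-s)/4}\norm{\phi}_{1+\beta}.
\]
As $\eps\le1/8$, this gives $\tn{\varphi}_{1+\beta}\le K(\norm{\varphi(0)}_{1+\beta}+\tn{\psi}_{1+\beta})$. By \eqref{rep} and \eqref{Udecay},
\[
\tn{\Gamma^\sharp}_{L^\infty}\le K\big(\norm{\Gamma^\sharp(0)}_{L^\infty}+\tn{G^\sharp}_{L^\infty}+\tn{\varphi}_{1+\beta}\big).
\]
By \eqref{airy}, $\Gamma^\sharp+\cA\varphi$ solves \eqref{Gamma}. Multiplication by $\nabla v\in\cC^{1+\beta}$ is bounded on $\cC^{\beta-1}$, so \eqref{transp} and Gronwall's inequality show that $\Gamma=\Gamma^\sharp+\cA\varphi$. The claim now follows from \eqref{split}.
\end{proof}

Proposition \ref{slave} alone cannot be combined with the momentum equation: a stress in $Y$ does not produce a velocity in $\cC^{1+\beta/2}$. Proposition \ref{short} supplies the missing regularity, with $\beta/2$ derivatives to spare.

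\begin{proposition}\label{diff}
Assume \eqref{H}, and suppose that
\begin{equation}\label{w}
\partial_tw+(\mu-\nu\Delta)w=\cP(\kappa\eta-v\cdot\nabla w-w\cdot\nabla u+g),
\end{equation}
where $\norm{g(t)}_{L^\infty}\le\norm{w(t)}_{C^1}+\rho(t)$ for a bounded function $\rho\ge0$. There is $\mu_0\ge1$, depending only on $d,\nu,\kappa,\beta,L,\gamma,M$, such that for $\mu\ge\mu_0$,
\begin{equation}\label{main}
D(t)\le Ke^{-\eps t}D(0)+K\sup_{0\le s\le t}e^{-\eps(t-s)}\rho(s).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider $t=t_1$. Let
\[
W=\tn{w}_{1+\beta/2},\qquad\Xi=D(0)+W+\sup_Je^{\eps t}\rho(t).
\]
Both are finite. For the moment $\mu\ge1$ is arbitrary. By Proposition \ref{slave},
\begin{equation}\label{a1}
\tn{\Gamma}_{\beta-1}\le K\tn{\Gamma}_Y\le K\Xi .
\end{equation}
Equation \eqref{Gamma} and the product estimate then give $\tn{\partial_t\Gamma}_{\beta-2}\le K\Xi$, and so $\tn{\partial_t\eta}_{\beta-3}\le K\Xi$. The field $z=w-\kappa R_\mu\cP\eta$ satisfies $\norm{z(0)}_{1+\beta}\le KD(0)$ and
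\[
\partial_tz+(\mu-\nu\Delta)z=\cP(g-v\cdot\nabla w-w\cdot\nabla u)-\kappa R_\mu\cP\partial_t\eta .
\]
By Lemma \ref{heat} with $a=\beta-1$ and $b=2$,
\begin{equation}\label{a2}
\tn{z}_{1+\beta}\le K\Xi .
\end{equation}

We now apply Proposition \ref{short} to $\eta$, with $B=\sigma$ and $a=\beta-1$. Let $\sigma^0=\sigma(t,x_0)$. Taking the divergence of \eqref{Gamma} and using \eqref{Q} and \eqref{frozen}, we get
\[
\ip{\cE(t,x_0)}{\theta}=\ip{\sigma^0:\nabla^2z}{\theta}-\ip{\Gamma}{Q[\tilde v,\theta]}-\ip{\sigma-\sigma^0}{Q[w,\theta]}=:E_1-E_2-E_3 .
\]
Let $\theta$ be a packet of scale $\ell$ at $x_0$. Integrating by parts once and subtracting $\nabla z(x_0)$, we find
\[
|E_1|\le K\ell^{\beta-1}\norm{z}_{1+\beta}.
\]
Since $v$ is bounded in $C^2$, we have $|\nabla^k\tilde v|\le K|x-x_0|^{2-k}$ for $k=0,1,2$. Hence $Q=Q[\tilde v,\theta]$ satisfies
\[
|Q|+\ell|\nabla Q|\le K\ell^{-d}(1+|x-x_0|/\ell)^{-d-2}.
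\]
Write $\Gamma=\Gamma_0+\partial_k\Gamma_k$, with $\Gamma_0=(1-\Delta)^{-1}\Gamma$ and $\Gamma_k=-\partial_k\Gamma_0$. These tensors have $\cC^\beta$ norms at most $K\norm{\Gamma}_{\beta-1}$. Thus
\[
|E_2|=\big|\ip{\Gamma_0}{Q}-\ip{\Gamma_k-\Gamma_k(x_0)}{\partial_kQ}\big|\le K\ell^{\beta-1}\norm{\Gamma}_{\beta-1}.
\]
Finally, since $y$ and $\sigma$ are both bounded in $\cC^\beta$,
\[
|E_3|=\big|-\ip{w_ky-(w_ky)(x_0)}{\partial_k\theta}+\ip{(\sigma-\sigma^0)_{ij}}{\partial_iw\cdot\partial_j\theta}\big|\le K\ell^{\beta-1}\norm{w}_{C^1}.
\]
By \eqref{a1} and \eqref{a2}, the hypothesis \eqref{err} holds with the constant $K\Xi$. Therefore
\begin{equation}\label{a3}
\tn{\eta}_{\beta-1}\le K\Xi .
\end{equation}

The right side of \eqref{w} now has weighted $\cC^{\beta-1}$ norm at most $K\Xi$. Lemma \ref{heat}, with $b=2$ and with $b=2-\beta/2$, gives
\[
\tn{w}_{1+\beta}\le K\Xi,\qquad W\le KD(0)+K\mu^{-\beta/4}\,\Xi .
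\]
None of the constants depends on $\mu$. Choose $\mu_0$ with $K\mu_0^{-\beta/4}\le1/2$. For $\mu\ge\mu_0$ we obtain $\Xi\le KD(0)+K\sup_Je^{\eps t}\rho(t)$. Together with \eqref{a1} and \eqref{a3}, this proves \eqref{main}.
\end{proof}

We can now prove the main results. In all three, the constants depend only on $d,\nu,\kappa,\alpha$ and $M$.

\begin{theorem}[Data assimilation]\label{th_DA}
Let $(u,\sigma)$ be an $M$-bounded solution of \eqref{OB}, and let $I_h$ satisfy \eqref{app}. Let $v_0$ be divergence-free and $\tau_0$ positive definite, with $\norm{v_0}_{2+\alpha}+\norm{\tau_0}_{1+\alpha}\le M$. There are positive constants $\mu_1,\beta,c,K$ such that, if
\[
\mu\ge\mu_1\qquad\text{and}\qquad\mu c_0h^{1/2}\le1,
\]
then \eqref{DA} has a unique continuous solution in $L^\infty_{\rm loc}([0,\infty);\cC^{2+\beta}\times\cC^{1+\beta})$, and
\[
\norm{v(t)-u(t)}_{C^2}+\norm{\tau(t)-\sigma(t)}_{C^0}\le Ke^{-ct}\qquad\text{for all }t\ge0 .
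\]
\end{theorem}

\begin{proof}
\emph{Local existence.} Let $\beta\in(0,\alpha]$ be arbitrary for now. In this paragraph the constants may depend on $\mu$ and $h$. Consider the continuous divergence-free fields $v$ on $[0,T]\times\T^d$ with $\sup_t\norm{v}_{2+\beta}\le N$. They form a complete metric space under the norm of $L^\infty(0,T;\cC^{1+\beta})$. For such a $v$, define $\tau$ by \eqref{law} with $\tau(0)=\tau_0$, and then $v'$ by
\[
\partial_tv'+(1-\nu\Delta)v'=\cP(\kappa\dv\tau+f+\mu I_hu)+\cP(v-v\cdot\nabla v-\mu I_hv),\qquad v'(0)=v_0 .
\]
By \eqref{rep}, $\norm{\tau}_{1+\beta}\le K(1+\norm{\tau_0}_{1+\beta})$ when $T$ is small in terms of $N$. The first group of terms is then bounded in $\cC^\beta$ independently of $N$. The second group is bounded in $\cC^{1/2}$ by $K_N$. By Lemma \ref{heat} it contributes at most $K_NT^{1/4-\beta/2}$ to $\norm{v'}_{2+\beta}$. So $v\mapsto v'$ preserves the space if $N$ is large and $T$ is small.

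For two fields $v_1,v_2$, equation \eqref{Gamma} and formula \eqref{rep} give $\norm{\tau_1-\tau_2}_\beta\le K_NT\sup_t\norm{v_1-v_2}_{1+\beta}$. Lemma \ref{heat} then gives
\[
\sup_t\norm{v_1'-v_2'}_{1+\beta}\le K_NT^{1/2}\sup_t\norm{v_1-v_2}_{1+\beta}.
\]
The contraction principle yields a unique solution on a maximal interval $[0,T^*)$. If $\norm{v}_{2+\beta}$ is bounded on $[0,T^*)$, then \eqref{rep} bounds $\norm{\tau}_{1+\beta}$ on bounded time intervals, and so $T^*=\infty$.

\emph{Uniform bounds.} The difference $w=v-u$ satisfies \eqref{w} with $g=\mu(w-I_hw)$. By \eqref{app} and the condition on $h$,
\begin{equation}\label{g}
\norm{g}_{C^{1/2}}\le\norm{w}_{C^1}.
\end{equation}
We remove the initial layer by setting $\bar w(t)=w(t)-e^{-t(\mu-\nu\Delta)}w(0)$. Let $0<\delta\le1$, and suppose that
\begin{equation}\label{boot}
\norm{\bar w(t)}_{1+\alpha}\le\delta\qquad\text{on }[0,t_1],\quad t_1<T^* .
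\end{equation}
Then $\norm{v}_{1+\alpha}\le K$ on $[0,t_1]$, and the integral of $\norm{w}_{C^1}$ over any subinterval of length at most one is at most $K(\delta+\mu^{-1})$. In view of \eqref{reg}, we can fix $\delta$ so small, and require $\mu_1$ to be so large, that Lemma \ref{perturb} applies. Thus $v$ satisfies \eqref{S} on $[0,t_1]$ with fixed constants. Lemma \ref{stretch}(b) gives an exponent $\beta$ for which $\norm{\tau}_\beta\le K$ on $[0,t_1]$. This exponent depends only on the constants listed before the theorem. It is the one we use in the local existence argument.

Now apply Proposition \ref{gain}, with $\bar u=u$ and with $f+g$ as the force. By \eqref{reg} and \eqref{g} its hypotheses hold uniformly in $\mu$. Hence
\begin{equation}\label{unif}
\norm{v}_{2+\beta}+\norm{\tau}_\beta+\norm{\dv\tau}_\beta\le K\qquad\text{on }[0,t_1].
\end{equation}
The right side of \eqref{w} is therefore bounded in $\cC^0$. Since $\bar w(0)=0$, Lemma \ref{heat} gives
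\[
\norm{\bar w(t)}_{1+\alpha}\le K\mu^{(\alpha-1)/2}\le\delta/2\qquad\text{on }[0,t_1],
\]
provided that $\mu_1$ is large. By interpolation, $\bar w$ is continuous with values in $\cC^{1+\alpha}$. It follows that \eqref{boot} and \eqref{unif} hold for every $t_1<T^*$. In particular $T^*=\infty$.

\emph{Convergence.} The assumptions \eqref{H} now hold on every interval $[0,t_1]$, with constants independent of $\mu$ and $t_1$. Increase $\mu_1$ so that it exceeds the corresponding $\mu_0$. By \eqref{g}, Proposition \ref{diff} applies with $\rho=0$. Hence $D(t)\le Ke^{-\eps t}$, and \eqref{interp} gives the theorem with $c=\beta\eps$.
\end{proof}

\begin{theorem}[Determining velocity measurements]\label{th_det}
There is $\mu_0$ such that the following holds whenever $I_h$ satisfies \eqref{app} with $\mu_0c_0h^{1/2}\le1$. Let $(u,\sigma)$ and $(v,\tau)$ be $M$-bounded solutions of \eqref{OB} with the same force. If $\norm{I_hv(t)-I_hu(t)}_{L^\infty}\to0$ as $t\to\infty$, then
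\[
\norm{v(t)-u(t)}_{C^2}+\norm{\tau(t)-\sigma(t)}_{C^0}\to0 .
\]
If both solutions are complete and $I_hu=I_hv$ for all $t\le t_0$, then they coincide for all $t\le t_0$.
\end{theorem}

\begin{proof}
By Lemma \ref{stretch}(a) and \eqref{reg}, the assumptions \eqref{H} hold with $\beta=\alpha$ and a larger constant. Let $\mu_0$ be given by Proposition \ref{diff}. Adding $\mu_0w$ to both sides of the equation for $w$, we obtain \eqref{w} with
\[
\mu=\mu_0,\qquad g=\mu_0w=\mu_0(w-I_hw)+\mu_0I_hw .
\]
Thus \eqref{main} holds with $\rho=\mu_0\norm{I_hw}_{L^\infty}$. The first claim follows from \eqref{interp}. For the second, apply \eqref{main} with an initial time $s$ in place of $0$. This gives $D(t)\le Ke^{-\eps(t-s)}$ for $s\le t\le t_0$, and we let $s\to-\infty$.
\end{proof}

The covering argument in the last theorem is of the kind used in \cite{CL,MP}.

\begin{theorem}[Finite dimension]\label{th_dim}
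Fix a force $f$ and a time $t_0$. Let $\mathcal X_M$ be the set of values $(u(t_0),\sigma(t_0))$ of all complete $M$-bounded solutions of \eqref{OB}. Then the fractal (upper box-counting) dimension of $\mathcal X_M$ in $C^2\times C^0$ is at most $K$.

In particular, let $d=2$ and let $f$ be H\"older continuous and independent of time. Then every invariant set of \eqref{OB}, that is, every union of complete trajectories, which is bounded in $\cC^{1+\alpha}\times\cC^\alpha$ for some $\alpha>0$ has finite fractal dimension.
\end{theorem}

\begin{proof}
For two complete $M$-bounded solutions, use Proposition \ref{diff} as in the preceding proof, but with $\rho=\mu_0\norm{w}_{L^\infty}$. For all $s\le t$,
\begin{equation}\label{quasi}
D(t)\le K_1e^{-\eps(t-s)}D(s)+K_1\sup_{[s,t]}\norm{w}_{L^\infty}.
\end{equation}
The equation for $w$ gives $\norm{\partial_tw}_{\beta-1}\le KD$. Also $\norm{w}_{L^\infty}\le(2K_1)^{-1}\norm{w}_{1+\beta}+K\norm{w}_{\beta-1}$. Inserting these into \eqref{quasi}, we get
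\[
\sup_{[s,t]}D\le KD(s)+K\int_s^tD\,dr .
\]
Fix $T$ with $K_1e^{-\eps T}\le1/4$. By Gronwall's inequality,
\begin{equation}\label{lip}
\sup_{[s,s+T]}\big(\norm{w}_{1+\beta}+\norm{\partial_tw}_{\beta-1}\big)\le K_2D(s).
\end{equation}
Let $\mathcal K$ be the set of fields on $[0,T]\times\T^d$ for which the left side of \eqref{lip}, with $s=0$, is at most $K_2$. By interpolation and the Arzel\`a--Ascoli theorem, $\mathcal K$ is precompact in the sup norm. It is therefore a union of finitely many sets, say $N$, of diameter at most $1/(4K_1)$ in that norm.

Consider a family of complete $M$-bounded solutions whose mutual distances satisfy $D(s)\le\delta$. Fix one member, with velocity $u^*$. By \eqref{lip}, $(u-u^*)(s+\cdot)/\delta\in\mathcal K$ for every member. The family thus splits into $N$ subfamilies, in each of which any two velocities differ by at most $\delta/(4K_1)$ on $[s,s+T]$. By \eqref{quasi}, the mutual distances in each subfamily satisfy $D(s+T)\le\delta/2$.

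Start with the family of all complete $M$-bounded solutions at time $t_0-nT$, where $D\le K$, and repeat this $n$ times. By \eqref{interp}, $\mathcal X_M$ is covered by $N^n$ sets of diameter at most $K2^{-n\beta}$ in $C^2\times C^0$. Its dimension is therefore at most $\beta^{-1}\log_2N$.

Finally, by Remark \ref{det}, an invariant set as in the second statement is contained in some $\mathcal X_M$.
\end{proof}

\section{Discussion and Final Remarks}

The theorems above concern bounded solutions, as do the classical results for the three-dimensional Navier--Stokes equations. We have not proved that all solutions of \eqref{OB} are bounded, and the computations in \cite{TS} indicate that they are not. The class of $M$-bounded solutions contains, for suitable $M$, every smooth steady, time-periodic or traveling-wave solution, whatever its amplitude or stability. In two dimensions it also contains, by Proposition \ref{equi}, every trajectory with regular data that is precompact in the sup norm. A planar flow with regular data and bounded velocity can therefore escape a finite-dimensional description only if its stress is unbounded or loses equicontinuity.

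The Lipschitz assumption for $d=3$ is used only in the first lines of the proof of Proposition \ref{slave}. In the plane it is avoided because a divergence-free stress has a scalar potential, which is transported to leading order. We do not know whether a H\"older bound is enough in three dimensions.

We have not tried to optimize the constants, and the condition $\mu c_0h^{1/2}\le1$ is more restrictive than the condition $\mu h^2\le c\nu$ of \cite{AOT}. It would be interesting to find how the dimension depends on the Weissenberg number, and to compare it with the scaling reported in \cite{PGVG}. No-slip walls would require a separate analysis of short waves at the boundary. Models with nonlinear relaxation, such as FENE-P, would require a substitute for Lemma \ref{stretch}(a).

\end{document}
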